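\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Moving frames and the symplectic structure\\ of the space of minimal hyperbolic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TS}{\mathcal{T}(S)}
\newcommand{\AFS}{\mathcal{AF}(S)}
\newcommand{\XS}{\mathcal{X}(S)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathit{I}}
\newcommand{\II}{\mathit{I\!I}}
\newcommand{\hol}{\mathit{hol}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
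\newtheorem*{mainthm}{Theorem \ref{main}}

\begin{document}

\maketitle

We give a short proof that the symplectic form of Taubes' moduli space of minimal hyperbolic germs is minus the imaginary part of the Goldman form. The Maurer--Cartan form of a frame along a surface in $\HH^3$ is split into real and imaginary parts with respect to $\mathfrak{su}(1,1)$. This produces a primitive of the imaginary part of the Goldman form. For minimal surfaces, the primitive is minus the real Liouville form of the cotangent bundle of Teichm\"uller space.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a closed connected oriented surface $S$ of genus at least $2$, and put $G=\mathit{PSL}_2(\C)$. Three spaces are involved in this paper.

\begin{itemize}
\item The character variety $\XS$ of representations $\pi_1(S)\to G$, with Goldman's complex symplectic form $\omega_G$.
\item The cotangent bundle $T^*\TS$ of Teichm\"uller space, with its Liouville form $\xi$ and its complex symplectic form $\omega_\can=d\xi$.
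\item Taubes' space $\cH$ of minimal hyperbolic germs. It maps to the first space by the holonomy $\hol$, and to the second by the Hopf differential $\Psi$. Its symplectic form is $\omega_\cH=\re(\Psi^*\omega_\can)$.
\end{itemize}

The almost-Fuchsian space $\AFS$ is an open subset of $\cH$ which $\hol$ embeds in $\XS$. The main theorem of Loustau's paper \cite{Lo2} says that $\omega_\cH=-\im(\omega_G)$ on $\AFS$. We prove this identity, with the same sign and constant, on the whole of $\cH$:

\begin{mainthm}
On $\cH$, and in particular on $\AFS$,
\[
\omega_\cH=-\im(\hol^*\omega_G)~.
\]
\end{mainthm}

Here is the strategy. Let $A$ be the Maurer--Cartan form of an orthonormal frame adapted to an equivariant surface in $\HH^3$. The stabilizer of a tangent plane has Lie algebra $\mathfrak{su}(1,1)$, a real form of $\mathfrak{sl}_2(\C)$. Write $A=U+iV$ with $U$ and $V$ in this real form. Then $V$ is just the second fundamental form, placed off the diagonal. The product rule shows that $\im(\omega_G)$ is the exterior derivative of the $1$-form $\int_S\tr(V\wedge\dot U)$, and this $1$-form only sees the off-diagonal part of $U$, which is the coframe. On a minimal surface it pairs the Hopf differential with a Beltrami differential, as $\xi$ does.

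\medskip

The statement is not new, and there are several earlier routes to it.

\begin{itemize}
\item Loustau \cite{Lo2} differentiates a renormalized volume. He relies on the Rivin--Schlenker variation formula, on Epstein's foliations, on computations of Krasnov and Schlenker at infinity, and on his comparison \cite{Lo1} of symplectic forms on the space of projective structures.
\item The identity is also part of the description of Donaldson's hyperk\"ahler structure on $\AFS$, see \cite{Do,Ho,Tr}. That structure has recently been complexified in \cite{EMRST}.
\item The closest work, and the most direct proof that we know of, is that of Taubes \cite[\S4]{Ta}. He shows, in his own normalization, that the two forms agree on all of $\cH$. He linearizes a flat $\mathit{SO}_3(\C)$-connection in terms of the variations of the two fundamental forms and of covariant derivatives of the variation of the metric \cite[(3.4)]{Ta}, and he compares the two symplectic pairings on tangent vectors.
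\end{itemize}

Like Taubes, we use the Atiyah--Bott expression for $\omega_G$. The simplification comes from comparing primitives instead of $2$-forms, which removes the linearization. We never compute the Levi-Civita connection, its variation, or the variation of the second fundamental form, and we need no formula for $\omega_\cH$ on a pair of tangent vectors. The only variation computed is that of a complex $1$-form $h\,(dz+\mu\,d\bar z)$.

\bigskip

\emph{Note:} The ingredients are classical. Frames in the Hermitian model of $\HH^3$ are used as in Bryant \cite{Br}. For minimal surfaces, the matrix of Lemma \ref{matrix} is the flat connection of a well-known Higgs bundle \cite{Do,Tr}; there it is split along $\mathfrak{su}(2)$. The idea that the coframe and the connection are conjugate variables comes from three-dimensional gravity \cite{Wi}, as does the role of $T^*\TS$ as a phase space \cite{Mo,KS}.

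\bigskip

\emph{Structure of the paper:} Sections \ref{forms} and \ref{germs} contain definitions and the standard facts that go with them. The proof is in Section \ref{frames}.

\section{The Goldman and cotangent symplectic structures}\label{forms}

Normalizations are those of \cite{Lo2}. Where that paper leaves a choice implicit (the duality \eqref{pairing}, the orientation of $\HH^3$), we make the usual one.

\subsection{The character variety}

Let $\rho_t:\pi_1(S)\to G$ be a smooth family of representations, with parameters $t=(t_1,\dots,t_m)$, and write $\partial_j=\partial/\partial t_j$. The direction $\partial_j$ gives a cocycle $u_j(\gamma)=\partial_j\rho(\gamma)\,\rho(\gamma)^{-1}$ with values in $\mathfrak{sl}_2(\C)$. By definition \cite{Go}, $\omega_G(\partial_j,\partial_k)$ is the cup product of $u_j$ and $u_k$, with coefficients paired by $(Y,Z)\mapsto\tr(YZ)$, evaluated on the fundamental class of $S$.\footnote{This pairing is one quarter of the Killing form. The definition makes sense for any smooth family, so smoothness of $\XS$ will not be an issue.}

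We use the de Rham form of this definition (\cite{AB}, \cite[\S1]{Go}). Suppose that $s_j:\tilde S\to\mathfrak{sl}_2(\C)$ are smooth functions on the universal cover with
\begin{equation}\label{periods}
s_j\circ\gamma=\Ad_{\rho(\gamma)}s_j+u_j(\gamma)\qquad\text{for all }\gamma\in\pi_1(S)~.
\end{equation}
Then $ds_j$ is a closed $1$-form on $S$, with values in the flat adjoint bundle, which represents the class of $u_j$. Cup products correspond to wedge products, so
\begin{equation}\label{derham}
\omega_G(\partial_j,\partial_k)=\int_S\tr(ds_j\wedge ds_k)~.
\end{equation}

\subsection{The cotangent bundle of Teichm\"uller space}

Let $X$ be a complex structure on $S$, with local coordinate $z=x+iy$. The $(1,0)$-forms of a nearby complex structure are the multiples of $dz+\mu\,d\bar z$. A path of complex structures through $X$ thus has a velocity $\dot\mu$, which is a Beltrami differential. A holomorphic quadratic differential $\varphi=\phi\,dz^2$ on $X$ is a cotangent vector to $\TS$ through the pairing
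\begin{equation}\label{pairing}
\int_S\phi\,\dot\mu\;dx\wedge dy~.
\end{equation}
By the definition of the Liouville form, \eqref{pairing} is also the value of $\xi$ on the velocity at $(X,\varphi)$ of any path in $T^*\TS$ lying over the given path.

\section{Equivariant surfaces and Taubes' moduli space}\label{germs}

\subsection{Surfaces in hyperbolic space}

We orient $\HH^3$ so that its oriented boundary is the Riemann sphere. An immersion $f:\tilde S\to\HH^3$ has a positive unit normal $n$, an induced metric $\I$, a shape operator $B=-\bar\nabla n$, and a second fundamental form $\II=\I(\cdot,B\,\cdot)$.\footnote{For the minimal surface of an almost-Fuchsian manifold, $n$ then points to the ideal boundary component $\partial^+_\infty M$ of \cite{Lo2}, whose orientation is that of $S$.}

By Bonnet's theorem, a pair $(\I,\II)$ on $S$ that satisfies the Gauss--Codazzi equations comes from such an immersion, unique up to $G$. By uniqueness, $f\circ\gamma=\rho(\gamma)\cdot f$ for a representation $\rho$, called the holonomy. The immersion is obtained by integrating ordinary differential equations, so for a smooth family of pairs we can choose $f$ and $\rho$ smooth in the parameters.

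\subsection{Minimal germs and almost-Fuchsian structures}

A \emph{minimal hyperbolic germ} is a pair $(\I,\II)$ as above with $\tr B=0$. In that case $\II=\re\varphi$, where $\varphi$ is Hopf's holomorphic quadratic differential for the conformal structure $[\I]$. The space $\cH$ consists of these germs up to isotopy. It is a manifold whose charts are given by smooth families of germs \cite[\S2]{Ta}. We set
\[
\hol(\I,\II)=[\rho]~,\qquad \Psi(\I,\II)=([\I],\varphi)~,\qquad \omega_\cH=\re(\Psi^*\omega_\can)~.
\]
The subset $\AFS$ is defined by asking that the eigenvalues of $B$ lie in $(-1,1)$. Its holonomies are quasi-Fuchsian \cite{Uh}, and the form called $\omega_G$ on $\AFS$ in \cite{Lo2} is $\hol^*\omega_G$.

\section{Moving frames and the comparison of symplectic structures}\label{frames}

Let $f=f_t:\tilde S\to\HH^3$ be a smooth family of $\rho_t$-equivariant immersions, with $t$ in a ball around $0\in\R^m$. We usually omit $t$, and a dot stands for any one of the derivatives $\partial_j$. The immersions need not be minimal until Section \ref{minimal}.

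\subsection{The frame}

View $\HH^3$ as the set of positive Hermitian $2\times2$ matrices of determinant $1$. The metric is induced by the quadratic form $-\det$, and $g\in G$ acts by $Y\mapsto gYg^*$. Put
\[
E(w)=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix}\quad(w\in\C)~,\qquad
N=\begin{pmatrix}-1&0\\0&1\end{pmatrix}~.
\]
Then $(E(1),E(i),N)$ is a positive orthonormal frame at the identity matrix.\footnote{The ray in the direction $N+E(w)$ ends at the point $w/2+O(|w|^2)$ of the Riemann sphere, which gives the orientation.} The group $G$ acts simply transitively on positive orthonormal frames.

Choose a positive orthonormal coframe for $\I_0$ on the contractible surface $\tilde S$, and write it as one complex $1$-form $\theta_0$. For each $\gamma\in\pi_1(S)$ we have $\gamma^*\theta_0=\kappa_\gamma\theta_0$, where $\kappa_\gamma$ is a function of modulus $1$. Define
\[
\theta=\theta_0\circ(\I_0^{-1}\I)^{1/2}~,\qquad \eta=\overline{\theta\circ B}~.
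\]
Then $\theta$ is a positive orthonormal coframe for $\I$, and
\begin{equation}\label{second}
\II(v,v')=\re\big(\theta(v)\,\eta(v')\big)~.
\end{equation}
The endomorphisms $(\I_0^{-1}\I)^{1/2}$ and $B$ are defined on $S$. Hence $\gamma^*\theta=\kappa_\gamma\theta$ and $\gamma^*\eta=\bar\kappa_\gamma\eta$, with the same $\kappa_\gamma$ for all $t$. In particular the $2$-form $\eta\wedge\dot\theta$ descends to $S$.

Let $F:\tilde S\to G$ be the frame determined by
\[
f=FF^*~,\qquad df=F\,E(\theta)\,F^*~,\qquad n=FNF^*~,
\]
and let $A=F^{-1}dF$. The frames $F\circ\gamma$ and $\rho(\gamma)F$ differ by a rotation about the normal, given by $\kappa_\gamma$:
\begin{equation}\label{equiv}
F\circ\gamma=\rho(\gamma)\,F\,k_\gamma~,\qquad\text{where $k_\gamma=\pm\,\mathrm{diag}(\kappa_\gamma^{-1/2},\kappa_\gamma^{1/2})$ does not depend on $t$.}
\end{equation}

\begin{lemma}\label{matrix}
There is a purely imaginary $1$-form $a$ such that
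\[
A=U+iV~,\qquad
U=\begin{pmatrix}a&\theta/2\\ \bar\theta/2&-a\end{pmatrix}~,\qquad
V=\begin{pmatrix}0&i\bar\eta/2\\ -i\eta/2&0\end{pmatrix}~.
\]
\end{lemma}

\begin{proof}
Write $A=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. Differentiating $f=FF^*$ gives $A+A^*=E(\theta)$, that is, $a+\bar a=0$ and $b+\bar c=\theta$. Differentiating $n=FNF^*$ and using $dn=-df\circ B$ gives $AN+NA^*=-E(\bar\eta)$, so $b-\bar c=-\bar\eta$. Therefore $b=(\theta-\bar\eta)/2$ and $c=(\bar\theta+\eta)/2$.
\end{proof}

Both $U$ and $V$ take values in
$\mathfrak{su}(1,1)=\left\{\left(\begin{smallmatrix}ir&w\\ \bar w&-ir\end{smallmatrix}\right): r\in\R,\ w\in\C\right\}$,
on which the pairing $\tr(YZ)$ is real.

\subsection{A primitive of the imaginary part of the Goldman form}

\begin{propo}\label{primitive}
On the space of parameters, $\im(\omega_G)=d\lambda$, where $\lambda$ is the $1$-form
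\[
\lambda(\partial_j)=\frac12\,\im\int_S\eta\wedge\partial_j\theta~.
\]
\end{propo}

\begin{proof}
Put $s_j=(\partial_jF)F^{-1}$. Differentiating \eqref{equiv} with respect to $t_j$ gives \eqref{periods}. Since $ds_j=F(\partial_jA)F^{-1}$, formula \eqref{derham} becomes
\[
\omega_G(\partial_j,\partial_k)=\int_S\tr(\partial_jA\wedge\partial_kA)~.
\]
Substitute $A=U+iV$. Only the cross terms contribute to the imaginary part:
\begin{align*}
\im\tr(\partial_jA\wedge\partial_kA)
&=\tr(\partial_jV\wedge\partial_kU)-\tr(\partial_kV\wedge\partial_jU)\\
&=\partial_j\tr(V\wedge\partial_kU)-\partial_k\tr(V\wedge\partial_jU)~.
\end{align*}
Because $V$ is off-diagonal, $a$ drops out of these traces:
\[
\tr(V\wedge\dot U)=\frac i4\big(\bar\eta\wedge\dot{\bar\theta}-\eta\wedge\dot\theta\big)=\frac12\,\im(\eta\wedge\dot\theta)~.
\]
Integrating over $S$ gives $\im\omega_G(\partial_j,\partial_k)=\partial_j\lambda(\partial_k)-\partial_k\lambda(\partial_j)$.
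\end{proof}

\subsection{Minimal surfaces: the primitive is the Liouville form}\label{minimal}

\begin{theorem}\label{main}
On $\cH$, and in particular on $\AFS$,
\[
\omega_\cH=-\im(\hol^*\omega_G)~.
\]
\end{theorem}

\begin{proof}
Take for $f_t$ the family of minimal immersions given by a chart of $\cH$. Fix any value of the parameter, and let $z=x+iy$ be a local holomorphic coordinate for the corresponding conformal structure. For nearby parameters, $\theta$ is a nowhere vanishing $(1,0)$-form for $[\I]$. So $\theta=h\,(dz+\mu\,d\bar z)$, where $h\neq0$ and $\mu$ vanishes at the chosen parameter. At that parameter $\II=\re(\phi\,dz^2)$, and \eqref{second} gives $\eta=h^{-1}\phi\,dz$. Hence
\[
\eta\wedge\dot\theta=h^{-1}\phi\,dz\wedge\big(\dot h\,dz+h\,\dot\mu\,d\bar z\big)=-2i\,\phi\,\dot\mu\;dx\wedge dy~.
\]
Comparing with \eqref{pairing}, we find $\lambda=-\re(\Psi^*\xi)$ at every point of the chart. By Proposition \ref{primitive},
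\[
\im(\hol^*\omega_G)=d\lambda=-\re(\Psi^*\omega_\can)=-\omega_\cH~.\qedhere
\]
\end{proof}

\emph{Remark.} The proof extends to surfaces with a fixed constant mean curvature $H=\tr B$, where $\Psi$ is now defined by the trace-free part of $\II$. The form $\eta$ gains the term $\frac H2\bar\theta$, and $\im(\bar\theta\wedge\dot\theta)$ is the variation of the area form $\frac1{2i}\bar\theta\wedge\theta$. So $\lambda=-\re(\Psi^*\xi)+\frac H4\,d(\mathrm{Area})$, and $d\lambda$ is still $-\re(\Psi^*\omega_\can)$. Symplectic maps defined by such surfaces are studied in \cite{KS,SS}.

\end{document}
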